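\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\def\R{{\mathbb R}}
\def\pa{\partial}
\def\ep{\varepsilon}
\def\N{{\mathcal N}}
\def\C{{\mathcal C}}
\def\D{{\mathcal D}}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{The inverse backscattering problem for semilinear wave equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the inverse backscattering problem for $\Box u+qu+\beta u^p=0$ in $n$ space dimensions, where $q$ and $\beta-1$ are smooth, vanish outside a ball, and may depend on time. Small plane pulses are sent from one direction at a time, and only the plane integral of the echo is recorded. For $n\geq3$ and $p\geq3$ we show that these data determine $\beta$, and that they determine $q$ if $\beta\neq0$ almost everywhere. When $\beta=1$ we prove, for all $n\geq2$ and $p\geq2$, uniqueness in the optimal time for $q$ and for the coefficients of all intermediate powers of $u$. No smallness, sign or genericity condition is imposed on $q$. The proofs use repeated interactions of waves travelling in the same direction to simulate sources inside and behind the scatterer.
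\end{abstract}

\tableofcontents

\section{Introduction}

In a backscattering experiment one device both sends a wave and records its echo, as in radar, sonar and pulse-echo ultrasound. The waves which pass through the object are not measured, so the usual reduction to an X-ray transform is not available. Whether such data determine a compactly supported potential of arbitrary size is an old open question for the linear wave equation. The question has also been studied for nonlinear equations, where the known results give the singularities of the potential, or the coefficient of the nonlinear term. In this article we prove uniqueness for wave equations with a power nonlinearity.

The speed of propagation is constant throughout, and the medium around the object is homogeneous and nonlinear. Our proofs depend on the nonlinearity, and they do not settle the problem for the linear equation.

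\subsection{The problem with a known leading term}

Let $n\geq2$ and $p\geq2$ be integers and $\Box=\pa_t^2-\Delta_x$. A \emph{medium} is a function
\[
F(x,t,u)=\sum_{j=1}^p q_j(x,t)u^j,\qquad F(x,t,u)=u^p\quad\text{for }|x|\geq1,
\]
with real coefficients $q_j\in C^\infty(\R^n\times\R)$. Given a unit vector $\omega$, we write $x=y+z\omega$ with $y\perp\omega$. For $t_0<T$ and a real $g\in C_c^\infty((t_0+1,\infty))$, consider the IVP
\begin{align}
\Box u+F(x,t,u)=0,&\qquad (x,t)\in\R^n\times[t_0,T],\label{eq:de}\\
u=\ep g(t-z),\quad u_t=\ep g'(t-z),&\qquad t=t_0.\label{eq:ic}
\end{align}
At time $t_0$ the pulse lies in $z<-1$ and moves towards the unit ball. Let $U$ be the solution for the homogeneous medium $F=u^p$, and let
\[
K=\{(x,t): t_0\leq t\leq T,\ |x|\leq 1+t-t_0\}.
\]

\begin{prop}\label{prop:well}
For small $|\ep|$ the IVP \eqref{eq:de}, \eqref{eq:ic} has a bounded continuous solution given by a uniformly convergent power series in $\ep$. Further, $u-U$ is supported in $K$.
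\end{prop}

The proof is in subsection \ref{subsec:well}. We define the \emph{backscattering data} by
\[
\alpha(\omega,t_0,\ep g)(t):=\int_{z=-1}(u-U)(x,t)\,dy,\qquad t_0\leq t\leq T.
\]
Each experiment thus has one function of time as its input and one as its output. We say that two media \emph{have the same data for $(\omega,t_0,T)$} if, for every $g$, their functions $\alpha$ agree for all sufficiently small $|\ep|$. The {\bf backscattering problem} asks whether such media must be equal.

The term of order $\ep$ in $\alpha$ is the backscattering datum of the linear operator $\Box+q_1$; see \cite{RU14} for its relation to the far field pattern. For time independent potentials, linear backscattering data are known to give local and generic uniqueness \cite{ER92,St92,MU08}, uniqueness for angularly controlled differences \cite{RU14}, and the leading singularities \cite{GU93}. Under a sign condition they give information on the support \cite{HZZZ26}. For time dependent potentials, Nursultanov, Oksanen and Stefanov \cite{NOS24} proved uniqueness and stability when the potentials are small, and they note that the problem without smallness is open even in the stationary case.

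For nonlinear equations, Fotopoulos, Harju and Serov \cite{FHS13} recovered singularities of the potential from backscattering data. El Maddah, Lassas, Liimatainen, Pohjola and Tyni \cite{ELLPT26} reconstructed the coefficient of a Kerr nonlinearity from such data by a third order linearization. Following Kurylev, Lassas and Uhlmann \cite{KLU18}, large time dependent potentials in semilinear wave equations have been determined in \cite{FO19,CLZ25}. Those proofs make waves from several directions collide, which a backscattering experiment does not allow. We know of no earlier theorem, for the linear equation or a nonlinear one, which determines an arbitrary smooth potential from backscattering data.

\begin{theorem}[Known leading term]\label{thm:one}
Suppose $n\geq2$, $p\geq2$, and $F,\tilde F$ are media with $q_p=\tilde q_p=1$. If they have the same data for $(\omega,0,T)$, then for $j=1,\dots,p-1$
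\begin{equation}\label{eq:radon}
\int (q_j-\tilde q_j)(y+z\omega,t)\,dy=0\qquad\text{whenever } z+1<t<T-z-1.
\end{equation}
If they have the same data for $(\omega,0,T)$ for every $\omega$, then $F=\tilde F$ on the set
\[
0<t<T,\qquad |x|>1-\min(t,T-t).
\]
\end{theorem}

By finite speed of propagation, a change of the coefficients supported outside the closure of this set does not affect the data. So the set is optimal.

\begin{cor}[Stationary media]\label{cor:static}
Suppose $F,\tilde F$ are independent of $t$ and $q_p=\tilde q_p=1$. Then $F=\tilde F$ if they have the same data for $(\omega,0,2)$ for all $\omega$, or for $(\omega,0,4)$ for all $\omega$ in a non-empty open subset of the sphere.
\end{cor}

\subsection{The problem with an unknown leading term}

If the pulses may be launched arbitrarily early, the leading coefficient need not be known.

\begin{theorem}[Unknown leading term]\label{thm:two}
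Suppose $n\geq3$, $p\geq3$, and
\[
F=qu+\beta u^p,\qquad \tilde F=\tilde qu+\tilde\beta u^p
\]
are media for which $\beta,\tilde\beta$ and all their derivatives are bounded. Suppose they have the same data for $(\omega,t_0,T)$ for all $t_0<T$ and all $\omega$ in a non-empty open subset of the sphere. Then $\beta=\tilde\beta$. If also $\beta\neq0$ almost everywhere, then $q=\tilde q$.
\end{theorem}

Both proofs start from the fact that high frequency waves which travel together, with frequencies adding up to zero, create a non-oscillating source. This effect, called rectification, is the principle of Westervelt's parametric array \cite{We63}. We modulate the new source and rectify again. Each repetition multiplies the source by the integral of $q_p$ along the ray. If $q_p=1$, the resulting sources approximate every source which depends only on $z$ and $t$, including those inside the object. If $q_p$ is unknown, the sources are distorted in the shadow of the object. We then place them far behind it, so that diffraction removes the distortion and we obtain plane waves moving in the direction $-\omega$.

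We use the higher order linearization method of \cite{KLU18}. The scheme of enlarging a space of admissible forces step by step is modelled on the saturation argument of Agrachev and Sarychev \cite{AS05} in control theory. The use of a Wiener algebra for nonlinear oscillations goes back to \cite{JMR94}, and nonlinear geometric optics was applied to inverse problems with transmitted waves in \cite{SS21}. Opposite plane waves were used to obtain the Radon transform of a nonlinear coefficient in \cite{LLPT20}. Our argument needs linearizations of all orders, and we do not obtain a stability estimate.

We end this section with notation. We put
\[
\theta=t-z,\qquad \eta=t+z,\qquad\text{so that}\quad \Box=4\pa_\theta\pa_\eta-\Delta_y.
\]
Let $\mathbb A$ be the Banach algebra of Fourier transforms of finite complex measures on $\R^n$, with the total variation norm, and let $X=C([t_0,T];\mathbb A)$. Convergence in $X$ implies uniform convergence, and multiplication by $e^{i\mu\theta}$ or $e^{i\mu\eta}$, $\mu\in\R$, is an isometry of $X$. The space $X$ contains the constants and the class
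\[
\C=\{h_0(z,t)+h_1(x,t): h_0\in C_c^\infty(\R\times[t_0,T]),\ h_1\in C_c^\infty(\R^n\times[t_0,T])\}.
\]
The operator $S(\tau)=\sin(\tau|D|)/|D|$ has norm at most $|\tau|$ on $\mathbb A$. Hence
\[
Eh(t)=\int_{t_0}^tS(t-s)h(s)\,ds,\qquad G=\sum_{k\geq0}(-Eq_1)^kE
\]
are bounded on $X$, the series being of Volterra type. They invert $\Box$ and $\Box+q_1$ with zero data at $t_0$, they preserve the property of being supported in $K$, and
\[
G=E-Eq_1G=E-Gq_1E.
\]
We also define
\[
\Lambda_\pm h(x,t)=\int_{t_0}^th(x\mp(t-s)\omega,s)\,ds,\qquad Mv(t)=\int_{z=-1}v(x,t)\,dy,
\]
where $M$ is applied only to functions of bounded support. A tilde marks an object associated with $\tilde F$.

\section{Proofs for the problem with a known leading term}

\subsection{The main proposition}

Fix $\omega,t_0,T$ and two media, with no condition on $q_p$ and $\tilde q_p$. An \emph{input} is a pair $(\phi,V)\in X^2$. Given inputs $(\phi_i,V_i)$ indexed by a finite set $I$, consider the equation
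\begin{equation}\label{eq:int}
u=\sum_i\ep_i\phi_i-G\Big(\sum_i\ep_iV_iu+\sum_{j=2}^pq_ju^j\Big).
\end{equation}
By the implicit function theorem it has a small solution in $X$ which is analytic in the $\ep_i$ near $0$. For non-empty $J\subset I$, let $u_J$ be its mixed derivative at $0$ in the variables $\ep_i$, $i\in J$. Then $u_{\{i\}}=\phi_i$, and for $|J|\geq2$
\begin{equation}\label{eq:rec}
u_J=-GN_J,\qquad N_J=\sum_{i\in J}V_iu_{J\setminus\{i\}}+\sum_{j=2}^pj!\,q_j\sum_{\{J_1,\dots,J_j\}}u_{J_1}\cdots u_{J_j}.
\end{equation}
The inner sum is over the partitions of $J$ into $j$ non-empty blocks.

A \emph{double input} is an element $(\phi,V,\tilde\phi,\tilde V)$ of $X^4$ such that $\phi-\tilde\phi$ and $V-\tilde V$ are supported in $K$. We use the first half for $F$ and the second half for $\tilde F$. Since
\begin{equation}\label{eq:res}
G-\tilde G=-\tilde G(q_1-\tilde q_1)G,
\end{equation}
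induction shows that $u_J-\tilde u_J$ and $N_J-\tilde N_J$ are supported in $K$. So $M(u_I-\tilde u_I)$ is a bounded symmetric multilinear function of the double inputs. We call a complex linear space of double inputs \emph{silent} if
\[
M(u_I-\tilde u_I)=0\quad\text{on }[t_0,T]
\]
for every finite family of its elements, with repetitions allowed.

Define
\[
B:=t+\Lambda_+(q_p-1),\qquad\text{so that}\quad(\pa_t+\pa_z)B=q_p,\quad B|_{t=t_0}=t_0.
\]

\begin{prop}[Simulated sources]\label{prop:main}
Suppose $F,\tilde F$ have the same data for $(\omega,t_0,T)$. Then there is a silent space $\N$ with the following properties.
\begin{itemize}
\item[(a)] If $H\in C_c^\infty((t_0+1,\infty)\times\R)$, $h=q_pH(\theta,B)$ and $\tilde h=\tilde q_pH(\theta,\tilde B)$, then $(Gh,0,\tilde G\tilde h,0)\in\N$.
\item[(b)] If $p\geq3$, $q_{p-1}=\tilde q_{p-1}=0$ and $g\in C_c^\infty((t_0+1,\infty))$, then $(0,q_pg(\theta),0,\tilde q_pg(\theta))\in\N$.
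\end{itemize}
\end{prop}

The proof is given in subsection \ref{subsec:main}.

\subsection{Proof of Theorem \ref{thm:one} and Corollary \ref{cor:static}}

Here $t_0=0$ and $B=\tilde B=t$. Let $a(z,t)\geq0$ be smooth, with compact support in the region
\[
z>-1,\qquad z+1<t<T-z-1.
\]
On this region $t>0$ and $\theta>1$, so Proposition \ref{prop:main}(a) applies with $h=\tilde h=\Box(e^{i\lambda\eta}a)$. By Lemma \ref{lemma:osc}(a),
\[
\phi:=Gh=e^{i\lambda\eta}a-G(e^{i\lambda\eta}q_1a)=e^{i\lambda\eta}a+o(1)\quad\text{in $X$, as }\lambda\to\infty,
\]
and the same holds for $\tilde\phi$.

Fix $j\leq p-1$ and let $I$ index $j$ copies of this double input. By \eqref{eq:rec}, Lemma \ref{lemma:osc}(a) and induction, $u_J\to0$ whenever $|J|\geq2$. We have $u_I-\tilde u_I=-Ef_\lambda$, where
\[
f_\lambda=\begin{cases}q_1\phi-\tilde q_1\tilde\phi,&j=1,\\ N_I-\tilde N_I+q_1u_I-\tilde q_1\tilde u_I,&j\geq2.\end{cases}
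\]
The function $f_\lambda$ is supported in $K$. In $N_I$ only the partition into singletons survives in the limit, so in both cases
\[
e^{-ij\lambda\eta}f_\lambda\to j!\,(q_j-\tilde q_j)a^j\quad\text{uniformly}.
\]

Since $\N$ is silent, $MEf_\lambda=0$. Choose $\psi_0\in C_c^\infty((-\infty,T))$ with $\psi_0(\eta+1)=1$ on $\supp a$, and apply Lemma \ref{lemma:dual} with $\psi(s)=e^{-ij\lambda(s-1)}\psi_0(s)$. On $\supp a$ we have $t+|z+1|=\eta+1$, so letting $\lambda\to\infty$ gives
\[
\int(q_j-\tilde q_j)\,a^j\,dx\,dt=0.
\]
Concentrating $a$ at a point proves \eqref{eq:radon} for $z>-1$. It is trivial for $z\leq-1$.

Now suppose \eqref{eq:radon} holds for all $\omega$. Fix $t\in(0,T)$ and put $r=1-\min(t,T-t)$. The compactly supported function $(q_j-\tilde q_j)(\cdot,t)$ has zero integral over every hyperplane whose distance from the origin exceeds $r$. By Helgason's support theorem \cite{He11} it vanishes for $|x|>r$. This proves the theorem.

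The first case of the corollary follows by taking $t=1$. In the second case, \eqref{eq:radon} with $t=2$ shows that the Fourier transform of $q_j-\tilde q_j$ vanishes on an open cone. It is an entire function, so it is zero. \qed

\subsection{Proof of Proposition \ref{prop:main}}\label{subsec:main}

In this proof $g$ denotes a complex valued function in $C_c^\infty((t_0+1,\infty))$, and
\[
\phi_g:=g(\theta)-G(q_1g(\theta)).
\]
The IVP \eqref{eq:de}, \eqref{eq:ic} is equation \eqref{eq:int} with the single input $(\phi_g,0)$. So the hypothesis says that $M(u_I-\tilde u_I)=0$ when all the double inputs equal $(\phi_g,0,\tilde\phi_g,0)$ for one real $g$. By polarization and complex linearity, the double inputs $(\phi_g,0,\tilde\phi_g,0)$ form a silent space.

The union of a chain of silent spaces is silent, so this space lies in a maximal silent space $\N$. The closure of a silent space is silent, so $\N$ is closed.

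Call $(A,\tilde A)\in X^2$ an \emph{amplitude} if there are elements
\[
(e^{i\mu\theta}A^\mu,0,e^{i\mu\theta}\tilde A^\mu,0)\in\N,\qquad\mu\in\R,
\]
with $(A^\mu,\tilde A^\mu)\to(A,\tilde A)$ as $|\mu|\to\infty$. Using the profile $e^{i\mu\theta}g(\theta)$ and Lemma \ref{lemma:osc}(a), we see that $(g(\theta),g(\theta))$ is an amplitude. We will apply Lemma \ref{lemma:rect} with all factors but one equal to $(g_1(\theta),g_1(\theta))$, where $g_1=1$ on $\supp g$. Taking $(g(\theta),g(\theta))$ as the remaining factor, with $k=p-1$, gives (b).

For (a), put $B_0=B-t_0$. We claim that, for all $m\geq0$ and all $g$, the pair $(B_0^mg(\theta),\tilde B_0^mg(\theta))$ is an amplitude and
\begin{equation}\label{eq:powers}
\big(G(q_pB_0^mg(\theta)),\,0,\,\tilde G(\tilde q_p\tilde B_0^mg(\theta)),\,0\big)\in\N.
\end{equation}
The first statement holds for $m=0$. For each $m$ it implies \eqref{eq:powers}, by Lemma \ref{lemma:rect} with $k=p$. Now replace $g(\theta)$ in \eqref{eq:powers} by $2i\mu e^{i\mu\theta}g(\theta)$. We have $q_pB_0^mg(\theta)\in\C$ and
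\[
\Lambda_+(q_pB_0^mg(\theta))=\frac{B_0^{m+1}g(\theta)}{m+1}.
\]
So Lemma \ref{lemma:osc}(b) gives the first statement for $m+1$, and the claim follows.

Thus the conclusion of (a) holds when $H(\theta,s)$ is $g(\theta)$ times a polynomial in $(\theta,s)$. Such functions, with one fixed $g$, approximate a given $H$ in $C^{n+1}$ on bounded sets. We write $q_pH(\theta,B)$ as $H(\theta,t)$ plus a function supported in $K$. Under the approximation both parts converge in $C^{n+1}$ with fixed supports, hence in $X$. Since $\N$ is closed, (a) follows. \qed

\subsection{Proof of Proposition \ref{prop:well}}\label{subsec:well}

The solution is the small solution of \eqref{eq:int} with the input $(\phi_g,0)$. The difference $v=u-U$ has zero initial data and satisfies
\[
\Box v+cv=u^p-F(x,t,u),\qquad c=\sum_{k=0}^{p-1}u^kU^{p-1-k}\in X.
\]
The right side is supported in $|x|\leq1$. So each term of the Volterra series for $v$ is supported in $K$. \qed

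\section{Lemmas for the problem with a known leading term}

\subsection{The linear equation}

\begin{lemma}[Oscillating sources]\label{lemma:osc}
Let $G$ be the solution operator of $\Box+q$, where $q\in\C$. As $|\mu|\to\infty$, the following hold in $X$.
\begin{itemize}
\item[(a)] If $h\in X$, then $G(e^{i\mu\theta}h)\to0$.
\item[(b)] If $h\in\C$, then $2i\mu e^{-i\mu\theta}G(e^{i\mu\theta}h)\to\Lambda_+h$.
\item[(c)] If $h\in\C$ vanishes near $t=t_0$, then for each $N$
\[
G(e^{i\mu\theta}h)=e^{i\mu\theta}\sum_{k=1}^N(2i\mu)^{-k}a_k+O(|\mu|^{-N}),
\]
where $a_1=\Lambda_+h$, and the $a_k\in\C$ vanish near $t=t_0$.
\end{itemize}
The same statements hold with $\eta,\Lambda_-$ in place of $\theta,\Lambda_+$.
\end{lemma}

\begin{proof}
If $f(x)=\int e^{ix\cdot\xi}\,d\nu(\xi)$, then by dominated convergence
\begin{equation}\label{eq:RL}
\sup_{0\leq\tau\leq T-t_0}\|S(\tau)(e^{-i\mu z}f)\|_{\mathbb A}\leq\int\min\big(T-t_0,|\xi-\mu\omega|^{-1}\big)\,d|\nu|(\xi)\to0.
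\end{equation}
Applying this to $f=h(s)$ and integrating in $s$ proves (a) for $E$. It follows for $G=E-GqE$.

For (b) and (c) we use the identity
\[
\Box(e^{i\mu\theta}a)=e^{i\mu\theta}\big(2i\mu(\pa_t+\pa_z)a+\Box a\big).
\]
For $a=\Lambda_+h\in\C$ we have $(\pa_t+\pa_z)a=h$, and $a=0$, $a_t=h$ at $t=t_0$. Hence
\[
e^{i\mu\theta}a=2i\mu E(e^{i\mu\theta}h)+E(e^{i\mu\theta}\Box a)+S(t-t_0)\big[(e^{i\mu\theta}h)|_{t=t_0}\big].
\]
The last two terms tend to zero by (a) and \eqref{eq:RL}. This proves (b) for $E$, and it follows for $G=E-GqE$ by (a).

For (c), put $a_{k+1}=-\Lambda_+(\Box+q)a_k$. The sum in (c), including its exponential factor, has zero initial data. Applying $\Box+q$ to it gives $e^{i\mu\theta}(h+(2i\mu)^{-N}(\Box+q)a_N)$, and $G$ is bounded on $X$.

The last statement follows by replacing $\omega$ with $-\omega$.
\end{proof}

\begin{lemma}[An integral identity]\label{lemma:dual}
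If $f\in X$ is supported in $K$ and $MEf=0$ on $[t_0,T]$, then
\[
\int f(x,t)\,\psi(t+|z+1|)\,dx\,dt=0\qquad\text{for all }\psi\in C_c^\infty((-\infty,T)).
\]
\end{lemma}

\begin{proof}
The function $\int Ef\,dy$ solves the one dimensional wave equation with source $\int f\,dy$ and zero initial data. By d'Alembert's formula,
\[
MEf(s)=\frac12\int_{t+|z+1|<s}f(x,t)\,dx\,dt.
\]
Multiply by $\psi'(s)$ and integrate over $[t_0,T]$.
\end{proof}

\subsection{Rectification}

\begin{lemma}[Rectification]\label{lemma:rect}
Let $\N$ be a maximal silent space, and let $(A_j,\tilde A_j)$, $j=1,\dots,k$, be amplitudes in the sense of subsection \ref{subsec:main}. Put $A=A_1\cdots A_k$ and $\tilde A=\tilde A_1\cdots\tilde A_k$.
\begin{itemize}
\item[(a)] If $k=p$, then $(G(q_pA),0,\tilde G(\tilde q_p\tilde A),0)\in\N$.
\item[(b)] If $k=p-1\geq2$ and $q_{p-1}=\tilde q_{p-1}=0$, then $(0,q_pA,0,\tilde q_p\tilde A)\in\N$.
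\end{itemize}
\end{lemma}

\begin{proof}
Define a new input, with the index $*$, by
\[
(\phi_*,V_*)=(-p!\,G(q_pA),0)\ \text{ in case (a)},\qquad(\phi_*,V_*)=(0,p!\,q_pA)\ \text{ in case (b)}.
\]
Together with its counterpart for $\tilde F$ it forms a double input, because each $A_j-\tilde A_j$ is supported in $K$.

Let $P=\{1,\dots,k\}$, $m_1=\dots=m_{k-1}=1$ and $m_k=1-k$. The sum of the $m_j$ over $P$ is zero, and their sum over any non-empty proper subset of $P$ is not. For $j\in P$ take the element of $\N$ with $\mu=m_j\lambda$ from the definition of an amplitude. Thus
\[
\phi_j=e^{im_j\lambda\theta}(A_j+o(1)),\qquad V_j=0,\qquad\lambda\to\infty.
\]
Add any finite family of inputs independent of $\lambda$, indexed by a set $I$ disjoint from $P\cup\{*\}$. We claim that for all $J\subset I$, possibly empty,
\begin{align}
u_{P'\cup J}&\to0\qquad\text{if }\emptyset\neq P'\subsetneq P\text{ and }|P'\cup J|\geq2,\label{eq:lim1}\\
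u_{P\cup J}&\to u_{\{*\}\cup J}.\label{eq:lim2}
\end{align}

We prove \eqref{eq:lim1} by induction on $|P'\cup J|$. Every factor in $N_{P'\cup J}$ is independent of $\lambda$, or is one of the $\phi_j$ with $j\in P'$, or tends to zero. Therefore $N_{P'\cup J}=e^{im\lambda\theta}h+o(1)$ for a fixed $h\in X$, where $m=\sum_{j\in P'}m_j\neq0$. Lemma \ref{lemma:osc}(a) now gives \eqref{eq:lim1}.

We prove \eqref{eq:lim2} by induction on $|J|$. By \eqref{eq:lim1}, only two kinds of terms of $N_{P\cup J}$ can have a non-zero limit.

In the first kind, all of $P$ lies in the index set of one factor. There are no such terms if $J=\emptyset$. If $J\neq\emptyset$, their sum tends to $N_{\{*\}\cup J}-V_*u_J$, by the induction hypothesis.

In the second kind, every element of $P$ is a block by itself. Recall that a partition in \eqref{eq:rec} has at most $p$ blocks. In case (a) this forces $J=\emptyset$, and the term tends to $p!\,q_pA$. In case (b), since $q_{p-1}=0$, there must be exactly one further block, which is $J$. The term then tends to $p!\,q_pAu_J=V_*u_J$.

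In both cases we obtain $u_P\to\phi_*$, and $N_{P\cup J}\to N_{\{*\}\cup J}$ for $J\neq\emptyset$. This proves \eqref{eq:lim2}. The same holds for $\tilde F$.

Now suppose that $M(u_I-\tilde u_I)=0$ for all families consisting of $r$ copies of the new double input and any number of elements of $\N$. This is true for $r=0$. Adjoin the $k$ oscillating elements of $\N$ to such a family and let $\lambda\to\infty$. By \eqref{eq:lim2}, the statement holds for $r+1$. Hence the span of $\N$ and the new double input is silent, and by maximality it equals $\N$.
\end{proof}

\section{Proofs for the problem with an unknown leading term}

In this section and the next, the media are those of Theorem \ref{thm:two}, and $\omega$ is a direction for which their data agree. We fix a smooth function $\kappa$ with $\kappa=0$ on $(-\infty,0]$ and $\kappa=1$ on $[1,\infty)$.

The launch time $t_0$ will tend to $-\infty$. So we now let $E$, $G$ and $G_V$ denote the forward solution operators of $\Box$, $\Box+q$ and $\Box+q+V$, acting on smooth sources which vanish for $t\ll0$. By energy estimates and finite speed of propagation, they are continuous in $C^\infty_{\rm loc}$ on sources which vanish before a common time. They also preserve support in $\{\eta\geq c\}$ and in $\{\theta\geq c\}$. For $t\leq T$ we put
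\begin{equation}\label{eq:D}
\D_Vh:=M(G_Vh-\tilde G_Vh)=-M\tilde G_V\big((q-\tilde q)G_Vh\big).
\end{equation}

\begin{prop}[Main proposition for an unknown leading term]\label{prop:far}
\hfill
\begin{itemize}
\item[(a)] $\int(\beta-\tilde\beta)(y+z\omega,t)\,dy=0$ for all $z,t$.
\item[(b)] Suppose $\beta=\tilde\beta$, and let $\eta_0,T\in\R$. There is a $\theta_1<\eta_0-4$ such that, with $\chi=\kappa(\theta-\theta_1)$ and $V=\beta g(\theta)$,
\[
\D_V\big(\chi\beta w(\eta)\big)=0
\]
for all $g\in C_c^\infty((\eta_0-3,\eta_0+2))$ and all $w\in C_c^\infty((\eta_0-1,\eta_0+1))$.
\end{itemize}
\end{prop}

\subsection{Proof of Theorem \ref{thm:two}}

By Proposition \ref{prop:far}(a), the Fourier transform of $(\beta-\tilde\beta)(\cdot,t)$ vanishes on an open cone. Hence $\beta=\tilde\beta$.

Suppose now that $\beta\neq0$ almost everywhere, and put $d=q-\tilde q$. For almost every $\eta_0$, the function $\beta$ is non-zero almost everywhere on the hyperplane $\eta=\eta_0$. Fix such an $\eta_0$ and a $T>\eta_0+2$.

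Apply Proposition \ref{prop:far}(b) with $\ep g$ in place of $g$, and take the coefficient of $\ep^r$ in \eqref{eq:D}. For every $r\geq0$ we obtain
\[
\sum_{k=0}^rM\,(\tilde GV)^k\,\tilde G\,d\,(GV)^{r-k}\,G\big(\chi\beta w(\eta)\big)=0.
\]
Take $w(\eta)=e^{i\lambda\eta}w_0(\eta)$ with $w_0(\eta_0)=1$. On a time interval which starts early enough, $\chi\beta w_0$ belongs to $\C$ and vanishes near the initial time. We apply Lemma \ref{lemma:osc}(c), with $N>r+2$, to each of the $r+2$ solution operators. Multiplying by $(2i\lambda)^{r+2}e^{-i\lambda(t-1)}$ and letting $\lambda\to\infty$ gives
\[
\sum_{k=0}^rM\,(\Lambda_-V)^k\,\Lambda_-\,d\,(\Lambda_-V)^{r-k}\,\Lambda_-(\chi\beta w_0)=0.
\]

We evaluate this at $t=\eta_0+1$. The operator $\Lambda_-$ integrates in $\theta$ with $y$ and $\eta$ fixed, so only the hyperplane $\eta=\eta_0$ is involved. We write functions on it in the coordinates $(y,\theta)$. It meets $z=-1$ at $\theta=\theta_2:=\eta_0+2$. The sum over $k$ accounts for all positions of the factor $d$ among the $r$ ordered factors $V$. So, with
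\[
Q(y,\theta):=\int_\theta^{\theta_2}d(y,s)\,ds,
\]
we have
\begin{equation}\label{eq:moments}
\int\!\!\int_{\theta_1}^{\theta_2}\chi(\theta)\,\beta(y,\theta)\,Q(y,\theta)\Big(\int_\theta^{\theta_2}\beta(y,s)g(s)\,ds\Big)^r\,d\theta\,dy=0,\qquad r\geq0.
\end{equation}
Note that $Q=0$ for $|y|\geq1$.

Let $\eta_0-3<\sigma<\sigma'<\theta_2$. In \eqref{eq:moments} let $g$ tend to $c\delta_\sigma+c'\delta_{\sigma'}$ through mollifications, using dominated convergence. The result is a polynomial identity in $c,c'$, and its coefficients give
\begin{equation}\label{eq:two}
\int\beta(y,\sigma)^k\,\beta(y,\sigma')^m\Big(\int_{\theta_1}^\sigma\chi\beta Q\,d\theta\Big)\,dy=0,\qquad k\geq1,\ m\geq0.
\end{equation}

We use the following fact twice. If $b$ is a bounded real function, $f\in L^1$, and $\int b^kf=0$ for all $k\geq1$, then $\int_{b\neq0}f=0$. Indeed, on a bounded interval the indicator function of $\R\setminus\{0\}$ is a bounded pointwise limit of polynomials which vanish at $0$.

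For almost every $\sigma$ we have $\beta(\cdot,\sigma)\neq0$ almost everywhere. So \eqref{eq:two} also holds with $k=0$, for almost every $\sigma$ and then, by continuity, for all $\sigma<\sigma'$. Differentiate that identity in $\sigma$ and let $\sigma'\to\sigma$. Since $\chi(\sigma)=1$,
\[
\int\beta(y,\sigma)^{m+1}Q(y,\sigma)\,dy=0,\qquad m\geq0.
\]
Using the fact again, $\int Q(y,\sigma)\,dy=0$ for all $\sigma\in(\eta_0-3,\eta_0+2)$. Hence $\int d(y,\sigma)\,dy=0$ for these $\sigma$, which cover the range $|z|<1$.

This holds for almost every $\eta_0$, so by continuity $\int d(y+z\omega,t)\,dy=0$ for all $z,t$. As $\omega$ ranges over an open set, $d=0$. \qed

\subsection{Proof of Proposition \ref{prop:far}}

Let $w\in C_c^\infty((-c,c))$ and $C_0=c+4\max(\|\beta-1\|_\infty,\|\tilde\beta-1\|_\infty)$. For large $R$ we apply Proposition \ref{prop:main} with
\begin{equation}\label{eq:hR}
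t_0=-R-2,\qquad H(\theta,s)=4\kappa'(\theta+R)\,w'(2s-\theta),\qquad h^R=\beta H(\theta,B).
\end{equation}
Part (b) of that proposition is available, because $p\geq3$ and so $q_{p-1}=\tilde q_{p-1}=0$. By Lemma \ref{lemma:far}, the free wave
\[
Y^R:=Eh^R=\kappa(\theta+R)w(\eta)+\rho^R
\]
is supported in $\eta\geq-C_0$ and tends to $w(\eta)$ in $C^\infty_{\rm loc}$ as $R\to\infty$. Below, $g$ stands for $g(\theta)$ and $w$ for $w(\eta)$.

\medskip\noindent\emph{Proof of (a).}
Let $\psi\in C_c^\infty((-\infty,T))$ and $g\in C_c^\infty(\R)$ satisfy
\begin{equation}\label{eq:gpsi}
\int g=0,\qquad\max\supp g<1+\min\supp\psi,
\end{equation}
and put $v=\psi(t+|z+1|)$. Then $v=\psi(\eta+1)$ wherever $g(\theta)\neq0$. This is clear for $z\geq-1$. For $z<-1$ we have $\eta+1<\theta-1=t+|z+1|$, and both sides vanish.

We use the two inputs $(W^R,0)$ and $(0,\beta g)$, where $W^R=Gh^R=Y^R-G(qY^R)$. Then $u_I=-G(\beta gW^R)=-Ef^R$ with
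\[
f^R=gY^R+(\beta-1)gY^R-\beta g\,G(qY^R)-q\,G(\beta gW^R).
\]
Lemma \ref{lemma:dual} gives $\int v(f^R-\tilde f^R)=0$.

For large $R$ the first term of $f^R$ is $gw+g\rho^R$, and $gw$ is common to the two media. By Lemma \ref{lemma:far}, $\int\rho^R\,dy$ depends only on $\eta$ on the support of $g$. So $\int vg\rho^R=0$, because $\int g=0$. The same holds for $\tilde\rho^R$.

The functions $qY^R$, $(\beta-1)Y^R$ and $gW^R$ vanish before a time independent of $R$. So for $t\leq T$ the other three terms of $f^R$ are supported in a fixed compact set, and they converge as $R\to\infty$. We conclude that
\[
\int v\,\Big[(\beta-1)gw-\beta g\,G(qw)-q\,G\big(\beta g(w-G(qw))\big)\Big]\,dx\,dt
\]
has the same value for both media.

Now take $w(\eta)=e^{i\lambda\eta}w_0(\eta)$ and $\psi(s)=e^{-i\lambda(s-1)}\psi_0(s)$, and let $\lambda\to\infty$. The terms containing $G$ tend to zero by Lemma \ref{lemma:osc}(a). With $m(\theta,\eta)=\int(\beta-\tilde\beta)\,dy$, we get
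\[
\iint m(\theta,\eta)\,g(\theta)\,w_0(\eta)\,\psi_0(\eta+1)\,d\theta\,d\eta=0.
\]
Given $\eta_0$, choose $T>\eta_0+1$ and concentrate $\psi_0$ at $\eta_0+1$. In view of \eqref{eq:gpsi}, $m(\cdot,\eta_0)$ is constant on $(-\infty,\eta_0+2)$. It vanishes where $|\theta-\eta_0|\geq2$, since there $|z|\geq1$. Hence $m=0$.

\medskip\noindent\emph{Proof of (b).}
Now $h^R=\tilde h^R$. For smooth $Y$ which vanish for $\eta\ll0$, the function $(q+V)Y$ vanishes for $t\ll0$, and we define
\[
\mathcal WY:=Y-G_V\big((q+V)Y\big),\qquad\ell(Y):=-M\tilde G_V\big((q-\tilde q)\mathcal WY\big).
\]
Both maps are continuous in $C^\infty_{\rm loc}$ on functions supported in a common half space $\eta\geq-C$. For sources $h$ supported in such a half space we have $G_Vh=\mathcal WEh$ and $\D_Vh=\ell(Eh)$.

\emph{One distant source.} We use the input $(Gh^R,0)$ and any number of copies of $(0,V)$. The resulting functions $u_I$ are the derivatives at $\ep=0$ of $G_{\ep V}h^R$, which is entire in $\ep$. Since $\N$ is silent, $\ell(Y^R)=\D_Vh^R=0$. Letting $R\to\infty$, we obtain
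\begin{equation}\label{eq:ell}
\ell(w(\eta))=0
\end{equation}
for every $w\in C_c^\infty(\R)$. The functional $\ell$ does not depend on values in $\eta>T+1$. So \eqref{eq:ell} holds for all smooth $w$ which vanish for $\eta\ll0$.

\emph{Several distant sources.} Let $w_1,\dots,w_p$ be supported in $(\eta_0-1,\eta_0+1)$. Form $h_j^R$ and $Y_j^R$ as above, with $c=|\eta_0|+1$. We use the $p$ inputs $(Gh_j^R,0)$ and any number of copies of $(0,V)$. By \eqref{eq:int}, the functions $u_I$ are now the derivatives at $\ep=0$ of the entire function
\[
-p!\,G_{\ep V}\Big(\beta\prod_jG_{\ep V}h_j^R\Big).
\]
Since $\N$ is silent,
\begin{equation}\label{eq:pwaves}
M\Big[G_V\Big(\beta\prod_j\mathcal WY_j^R\Big)-\tilde G_V\Big(\beta\prod_j\tilde{\mathcal W}Y_j^R\Big)\Big]=0.
\end{equation}

Choose $\theta_1$ with $\theta_1+1<\min(-C_0-2,\eta_0-3)$. On the set $\{\theta\leq\theta_1+1,\ \eta\geq-C_0\}$ we have $z>1$, so that $q=\tilde q=V=0$ and $\beta=1$ there. Therefore
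\[
(1-\chi)\beta\prod_j\mathcal WY_j^R=(1-\chi)\prod_jY_j^R=:f^R,
\]
and the same function arises for $\tilde F$. Its contribution to \eqref{eq:pwaves} is $\D_Vf^R=\ell(Ef^R)$.

The wave $Ef^R$ need not stay bounded as $R\to\infty$. However, Lemma \ref{lemma:self} gives smooth functions $w^R$, vanishing for $\eta\leq-C_0$, such that $Ef^R-w^R(\eta)\to0$ in $C^\infty_{\rm loc}$ on $\theta\geq\theta_1+1$. For functions supported in $\eta\geq-C_0$, the functional $\ell$ depends only on their values in $\theta>\theta_1+1$. So by \eqref{eq:ell},
\[
\ell(Ef^R)=\ell\big(Ef^R-w^R(\eta)\big)\to0.
\]

The rest of \eqref{eq:pwaves} is
\[
\D_V\Big(\chi\beta\prod_j\mathcal WY_j^R\Big)+M\tilde G_V\Big(\chi\beta\Big[\prod_j\mathcal WY_j^R-\prod_j\tilde{\mathcal W}Y_j^R\Big]\Big).
\]
Both sources vanish before a fixed time. For $t\leq T$ the second is supported in a fixed compact set, because $\mathcal WY-\tilde{\mathcal W}Y=-\tilde G_V((q-\tilde q)\mathcal WY)$. We may therefore let $R\to\infty$, and we find
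\begin{equation}\label{eq:limit}
\D_V\Big(\chi\beta\prod_j\mathcal Ww_j\Big)+M\tilde G_V\Big(\chi\beta\Big[\prod_j\mathcal Ww_j-\prod_j\tilde{\mathcal W}w_j\Big]\Big)=0.
\end{equation}

\emph{Rectification.} Let $w$ be as in the statement of (b). Write $w=a_1\cdots a_p$ with $a_j\in C_c^\infty((\eta_0-1,\eta_0+1))$, and take $w_j=e^{im_j\lambda\eta}a_j$ with $m_1=\dots=m_{p-1}=1$ and $m_p=1-p$. The numbers $C_0$ and $\theta_1$ do not depend on $\lambda$. By Lemma \ref{lemma:osc}(a), on a fixed time interval, $\mathcal Ww_j-w_j$ and $\tilde{\mathcal W}w_j-w_j$ tend to zero in $X$ as $\lambda\to\infty$. These differences are supported where $\chi=1$. So the first source in \eqref{eq:limit} tends to $\chi\beta w$ in $X$, and the second tends to zero with fixed compact support. This proves (b). \qed

\section{Lemmas for the problem with an unknown leading term}

We use the standard dispersive estimate
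\begin{equation}\label{eq:disp}
\|S(\tau)f\|_{L^\infty}\leq C(1+|\tau|)^{-(n-1)/2}\|f\|_{W^{n,1}}.
\end{equation}
It follows by summing the frequency localized estimates in \cite[Chapter 8]{BCD11}. Constants below do not depend on $R$. We put
\[
z_R=R/2,\qquad t_R=-R/2,\qquad s=s(t)=1+|t-t_R|.
\]

\subsection{The wave from a distant source}

\begin{lemma}[Distant source]\label{lemma:far}
Let $h^R$ be given by \eqref{eq:hR}. For large $R$ we have $Eh^R=\kappa(\theta+R)w(\eta)+\rho^R$, where $\rho^R$ is smooth, is supported in $\eta\geq-C_0$, and has compact support for each $t$. On $\theta\geq1-R$ the integral $\int\rho^R\,dy$ depends only on $\eta$. For every derivative $\pa^\gamma$ in $(x,t)$,
\begin{equation}\label{eq:decay1}
|\pa^\gamma\rho^R|\leq Cs^{-(n-1)/2}.
\end{equation}
Further, for any $C_1$, at points of the support of $\rho^R$ with $\eta\leq C_1$ we have
\begin{equation}\label{eq:decay2}
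|y|\leq Cs^{1/2},\qquad|\pa^\gamma\nabla_y\rho^R|\leq Cs^{-n/2}.
\end{equation}
\end{lemma}

\begin{proof}
Let $b=\Lambda_+(\beta-1)$, so that $2B-\theta=\eta+2b$. A ray spends time at most $2$ in the unit ball, hence $|b|\leq2\|\beta-1\|_\infty$. On the support of $h^R$ we thus have $-R\leq\theta\leq1-R$ and $|\eta|\leq C_0$. This places $(z,t)$ within a fixed distance of $(z_R,t_R)$. There $\beta=1$ and
\[
b=\int_{-1}^1(\beta-1)(y+\zeta\omega,\theta+\zeta)\,d\zeta.
\]
This function vanishes for $|y|\geq1$, and its derivatives are bounded independently of $R$.

Since $\Box(\kappa(\theta+R)w(\eta))=4\kappa'(\theta+R)w'(\eta)$, we get $\rho^R=Ee^R$, where
\[
e^R=4\kappa'(\theta+R)\big(w'(\eta+2b)-w'(\eta)\big).
\]
The functions $e^R$ are bounded in $C^\infty$ and are supported within a fixed distance of the point $(z_R\omega,t_R)$. This gives the support properties, and \eqref{eq:disp} gives \eqref{eq:decay1}. The function $\int\rho^R\,dy$ solves the one dimensional wave equation with a source supported in $\theta\leq1-R$, and it vanishes for $\eta\leq-C_0$. So it depends only on $\eta$ when $\theta\geq1-R$.

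Put $\tau=t-t_R$, and note that $z-z_R=\eta-\tau$. On the support of $\rho^R$ we have
\[
|y|^2+(\tau-\eta)^2\leq(\tau+C)^2.
\]
For $-C_0\leq\eta\leq C_1$ this gives $|y|\leq Cs^{1/2}$. The rotation fields $\Omega_i=(z-z_R)\pa_{y_i}-y_i\pa_z$ commute with $\Box$, and their coefficients are bounded on the support of $e^R$. So $\Omega_i\pa^\gamma\rho^R$ also satisfies the bound \eqref{eq:decay1}. Hence
\[
|\tau-\eta|\,|\pa_{y_i}\pa^\gamma\rho^R|\leq C(1+|y|)\,s^{-(n-1)/2}.
\]
This proves the second bound in \eqref{eq:decay2} for large $s$. For bounded $s$ it follows from \eqref{eq:decay1}.
\end{proof}

\subsection{The interaction of the distant waves}

\begin{lemma}[The interaction is almost planar]\label{lemma:self}
Suppose $n\geq3$. Let $Y_1^R,\dots,Y_p^R$ be waves $Eh^R$ as in Lemma \ref{lemma:far}, with a common $C_0$, and let
\[
Z^R=Ef^R,\qquad f^R=\big(1-\kappa(\theta-\theta_1)\big)\,Y_1^R\cdots Y_p^R.
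\]
There are smooth functions $w^R(\eta)$, vanishing for $\eta\leq-C_0$, such that $Z^R-w^R(\eta)\to0$ with all derivatives on compact subsets of $\theta\geq\theta_1+1$.
\end{lemma}

\begin{proof}
We first show that $\nabla_yZ^R\to0$ in $C^\infty_{\rm loc}$. Fix a compact set and choose $C_1$ so that $\eta\leq C_1-1$ on it. Multiplying $f^R$ by $\kappa(C_1-\eta)$ does not change $Z^R$ on this set.

Every term of $\pa^\gamma\nabla_yf^R$ contains a derivative of some $\nabla_y\rho_j^R$, and its other factors are bounded. By \eqref{eq:decay2}, after the cutoff such a term is $O(s^{-n/2})$. At each time it is supported in a set of volume $O(s^{(n-1)/2})$, because $z$ lies in an interval of fixed length. So its $L^1$ norm in $x$ is $O(s^{-1/2})$. By \eqref{eq:disp} and $n\geq3$, on the compact set we have
\[
|\pa^\gamma\nabla_yZ^R|\leq C\int_{t_R-C}^t\frac{dt'}{(1+t-t')\,(1+|t'-t_R|)^{1/2}}\leq CR^{-1/2}\log R.
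\]

Now use the coordinates $(y,\theta,\eta)$ and define $w^R(\eta)=Z^R(0,\theta_1+1,\eta)$. By the estimate above, $Z^R(y,\theta,\eta)-Z^R(0,\theta,\eta)\to0$ in $C^\infty_{\rm loc}$. We have $\Box Z^R=0$ for $\theta\geq\theta_1+1$, and $Z^R=0$ for $\eta\leq-C_0$. Therefore, for $\theta\geq\theta_1+1$,
\[
Z^R(0,\theta,\eta)-w^R(\eta)=\frac14\int_{\theta_1+1}^\theta\int_{-C_0}^\eta\Delta_yZ^R(0,\theta',\eta')\,d\eta'\,d\theta',
\]
and this also tends to zero in $C^\infty_{\rm loc}$.
\end{proof}

\end{document}
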